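\documentclass[letterpaper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\MMS}{\textsf{MMS}}

\title{A Short Proof of the Lower Bound for\\ Online \MMS\ Assignment of Indivisible Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

\begin{abstract}
We revisit the online assignment of indivisible chores to $n$ agents. Earlier work uses a recursively built adversary to show that no deterministic algorithm approximates the \MMS\ values within a factor smaller than $n$. We give a short proof of this theorem in which one explicit formula sets all the costs. The proof needs neither an induction on the number of agents nor a bound on the length of the input.
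\end{abstract}

\section{Introduction}

The theory of fair division, which goes back to Steinhaus~\cite{steinhaus}, asks how to share a resource or a burden among agents who evaluate it differently. When the burden consists of indivisible chores, a standard benchmark is the maximin share (\MMS) of Budish~\cite{budish}. It is the cost an agent would pay if she split the chores into $n$ bundles as well as possible and then took the worst bundle. If costs are additive and all chores are known beforehand, every agent can be kept within $13/11$ times this value~\cite{huang}.

In the online problem, each chore must be assigned before the next one is seen. Every assignment is within a factor $n$ of the \MMS\ values, and Zhou, Bai, and Wu~\cite{zhou} showed that deterministic algorithms cannot beat a factor of $2$. Seddighin and Seddighin~\cite{seddighin} and, at the same time, Song, Tao, Wang, and Zhang~\cite{song} proved that the trivial factor $n$ is optimal. Neoh and Teh~\cite[Appendix~B]{neoh} later extended the bound to proportionality up to $k$ chores.

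All three proofs of the bound $n$ are recursive. They construct an adversary against algorithms that use only $i$ agents, bound the number of chores it needs, and build from it an adversary for $i+1$ agents. In~\cite{seddighin,song}, the costs of the new agent are calibrated to this length bound, and the smaller adversary is run again and again, each time at a scale that makes the past negligible.

This note replaces the recursion by a single rule. Whoever receives a chore gains one new token and takes the tokens of all agents of smaller index. The next chore then costs each agent $q^x$, where $q$ is a large constant and $x$ is the number of tokens held by the other agents. The analysis consists of two observations about one run of this rule.

The underlying ideas are due to~\cite{seddighin,song}: order the agents, raise an agent's costs geometrically while she is passed over, and start her afresh at a larger scale when an agent above her is served. Our contribution is the token rule, which does all of this automatically, and its direct analysis. The way we select the overloaded agent is modeled on the usual proof of Brown's lemma in Ramsey theory~\cite{brown}, and the last step is Graham's list scheduling bound~\cite{graham}. Everything we use is proved below.

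\section{Preliminaries}

We work in the model of~\cite[Section~2]{seddighin}. There are $n$ agents $a_1,\ldots,a_n$ and a set $M=\{b_1,\ldots,b_m\}$ of chores. Agent $a_i$ has a nonnegative additive cost function $V_i$, and her maximin share is
\[
\MMS_i=\min_{\langle A_1,\ldots,A_n\rangle}\ \max_{1\le j\le n} V_i(A_j),
\]
where the minimum is over all partitions of $M$ into $n$ possibly empty bundles. An assignment of all the chores, in which $a_i$ gets the bundle $S_i$, is \emph{$\alpha$-\MMS} if $V_i(S_i)\le\alpha\cdot\MMS_i$ for every $i$.

An online algorithm knows $n$ but not $m$. At step $t$ it sees $V_1(b_t),\ldots,V_n(b_t)$ and permanently assigns $b_t$ to an agent. It is \emph{$\alpha$-competitive} if its final assignment is $\alpha$-\MMS\ on every input. Cutting an input short does not change how a deterministic algorithm assigns the chores before the cut. We may therefore run the algorithm on an infinite sequence and then choose any finite prefix as the input.

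\section{Lower Bound of $n$ for Deterministic Algorithms}

We look for a moment at which some agent, by her own costs, carries almost the whole burden, while each single chore is a tiny part of that burden. Her maximin share is then close to a $1/n$ fraction of what she carries.

\begin{theorem}[\cite{seddighin,song}]
For every $n\ge 1$ and every $\alpha<n$, no deterministic online algorithm for assigning chores to $n$ agents is $\alpha$-competitive.
\end{theorem}

\begin{proof}
Fix a deterministic algorithm and an integer $q\ge2$. We keep a pile of tokens for each agent, initially empty, and generate chores $b_1,b_2,\ldots$ with costs
\[
V_i(b_t)=q^{\,\text{number of tokens held by agents other than $a_i$ when $b_t$ arrives}}.
\]
When the algorithm assigns $b_t$ to $a_j$, this agent gets a new token labeled $t$ and takes all the tokens of $a_1,\ldots,a_{j-1}$. For example, if three agents have piles of sizes $(1,3,2)$, the next chore has costs $(q^5,q^3,q^4)$, and assigning it to $a_2$ changes the sizes to $(0,5,2)$. Note that tokens move only to agents of larger index, and that a pile grows only when its owner receives a chore.

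Let the process run forever. The total number of tokens tends to infinity, so some pile has unbounded size. Let $i$ be the smallest index of such a pile. Then there is an integer $d\ge0$ such that $a_1,\ldots,a_{i-1}$ together never hold more than $d$ tokens. End the input at the first step $m$ after which $a_i$ holds at least $q^{d+1}$ tokens. Her pile has just grown, so $b_m\in S_i$.

\medskip
\noindent\emph{Agent $a_i$ carries almost everything.}
If $b_t\in M\setminus S_i$, then $t<m$, and step $t$ creates a token without enlarging the pile of $a_i$. The number of tokens held by the others thus rises by at least one, so $V_i(b_{t+1})\ge q\,V_i(b_t)$. Summing over these chores gives
\begin{equation}\label{eq:most}
V_i(M\setminus S_i)\le\frac1q\sum_{b_t\in M\setminus S_i}V_i(b_{t+1})\le\frac{V_i(M)}{q}.
\end{equation}

\noindent\emph{Every chore is small for $a_i$.}
Let $h$ be the number of tokens that $a_{i+1},\ldots,a_n$ hold together after step $m$. They never held more than this before, so every chore in $M$ costs $a_i$ at most $q^{h+d}$. Now let $t$ be a token in the final pile of $a_i$. None of $b_t,\ldots,b_m$ went to an agent of index larger than $i$, since that would have put token $t$ permanently out of her reach. Hence $a_{i+1},\ldots,a_n$ already held their $h$ tokens when $b_t$ arrived, and $V_i(b_t)\ge q^h$. There are at least $q^{d+1}$ such tokens, so $V_i(M)\ge q^{h+d+1}$ and
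\begin{equation}\label{eq:small}
\max_{b\in M}V_i(b)\le q^{h+d}\le\frac{V_i(M)}{q}.
\end{equation}

To finish, split $M$ into $n$ bundles by adding the chores one at a time to a bundle that is currently cheapest under $V_i$. That bundle costs at most $V_i(M)/n$ before the addition, so~\eqref{eq:small} gives $\MMS_i\le(1/n+1/q)\,V_i(M)$. Together with~\eqref{eq:most}, this yields
\[
\frac{V_i(S_i)}{\MMS_i}\ge\frac{1-1/q}{1/n+1/q}.
\]
The right-hand side tends to $n$ as $q\to\infty$, so it exceeds $\alpha$ when $q$ is large enough.
\end{proof}

The strengthening of Neoh and Teh~\cite{neoh} to proportionality up to $k$ chores also follows. By~\eqref{eq:most} and~\eqref{eq:small}, the bundle $S_i$ still costs $a_i$ at least $(1-(k+1)/q)\,V_i(M)$ after any $k$ of its chores are removed.

Although the proof does not need a bound on $m$, it provides one. Put $d_0=0$ and $d_i=d_{i-1}+q^{d_{i-1}+1}$, and stop as soon as some agent $a_i$ holds at least $q^{d_{i-1}+1}$ tokens. These $n$ thresholds sum to $d_n$, so we stop within $d_n$ steps. Up to that point $a_1,\ldots,a_{i-1}$ together hold at most $d_{i-1}$ tokens, and the argument applies with $d=d_{i-1}$. By padding the input to length $d_n$ with chores of zero cost, we see that the theorem holds even if $m$ is announced in advance.

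\end{document}
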